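\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On inclusions between products of T-ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a free associative algebra or a free group algebra of countably
infinite rank over a field. In 2007 Olshanskii determined when one product of
$T$-ideals of $R$ contains another. We prove his theorem for both algebras at
once, using only the Leibniz rule and linear algebra. The same proof applies
to arbitrary two-sided ideals.
\end{abstract}

\section{Introduction}

Fix a field $F$ and an infinite alphabet $X=\{x_1,x_2,\dots\}$. Throughout,
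$R$ is either the free associative algebra $F\la X\ra$ with $1$ or the group
algebra $FG$ of the free group $G$ on $X$. By a {\it substitution} we mean any
algebra endomorphism of $R$ in the first case, and one induced by an
endomorphism of $G$ in the second. A {\it $T$-ideal} is a two-sided ideal
that is mapped into itself by all substitutions. Clearly, products of
$T$-ideals are $T$-ideals. Our aim is a simple proof of the following result.

\begin{theorem}[Olshanskii \cite{O}]\label{main}
Let $V_1,\dots,V_k$ and $V'_1,\dots,V'_l$ be $T$-ideals of $R$, where
$k,l\ge1$. The inclusion $V'_1\dots V'_l\subseteq V_1\dots V_k$ holds if and
only if there are $T$-ideals $I_i\subseteq V_i$ $(1\le i\le k)$ and
$I'_j\supseteq V'_j$ $(1\le j\le l)$ with
$$I_1\dots I_k=I'_1\dots I'_l.$$
\end{theorem}

Equalities between products were understood before inclusions. Unique
factorization of group varieties is due to the Neumanns \cite{3N} and
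Shmel'kin \cite{S}. Bergman and Lewin \cite{BL} established it for the
non-zero ideals, and for the non-zero $T$-ideals, of $F\la X\ra$. The
inclusion criterion was first obtained for varieties of groups and of Lie
algebras; see the references in \cite{O}. For products of verbally prime
$T$-ideals in characteristic zero, Zheng and Zhu \cite{ZZ} have recently given
a combinatorial criterion.

The only earlier proof of Theorem \ref{main} known to us is the one in
\cite{O}. It uses the freeness of right ideals, a Schreier basis stable under
the shift of variables, separators of $T$-ideals, and the theorems of
Kal'julaid and Vovsi on identities of triangular products of modules. We need
none of these. Our contribution is a direct proof of the case of two factors,
$AB\subseteq CD$ (Lemma \ref{two}). Differentiating $axb$ with respect to a
new variable $x$ shows that $A\subseteq C$ or $B\subseteq D$, and these two
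cases are mirror images of each other. In the first one, \cite{O} works with
the smallest $T$-ideal $W$ such that $A\subseteq CW$. We take the largest
ideal $W$ such that $WB\subseteq D$. It is automatically a $T$-ideal, so no
basis has to be compatible with substitutions.

The two auxiliary lemmas are known, and we prove both in full.
Lemma \ref{prod} is a form of Lewin's embedding theorem \cite{L2} (see also
\cite{BD}). Lemma \ref{ann} and its proof come from \cite[Lemma 3.1]{O}. The
final induction is a symmetric version of the one in \cite{O}, in which
Lemma \ref{two} plays the part of Levi's lemma on words.

For $R=FG$, the theorem can be read as a statement on {\it varieties of group
representations}, that is, on classes of right modules over group
$F$-algebras defined by identities $f=0$ with $f\in FG$. A module lies in the
product $\mathcal{UV}$ of two such varieties if it has a submodule in
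$\mathcal U$ with quotient in $\mathcal V$.

\begin{theorem}[Olshanskii \cite{O}]\label{rep}
Varieties of group representations over $F$ satisfy
$\mathcal V_1\dots\mathcal V_k\subseteq\mathcal V'_1\dots\mathcal V'_l$ if and
only if there are varieties $\mathcal W_i\supseteq\mathcal V_i$ and
$\mathcal W'_j\subseteq\mathcal V'_j$ with
$\mathcal W_1\dots\mathcal W_k=\mathcal W'_1\dots\mathcal W'_l$.
\end{theorem}

\section{Derivatives and products of ideals}

All tensor products are over $F$, and $R\otimes R$ is a bimodule with
$r(u\otimes v)s=ru\otimes vs$. For $x\in X$, the {\it derivative}
$\partial_x:R\to R\otimes R$ is the linear map such that
$$\partial_x(fg)=(\partial_xf)g+f(\partial_xg),\qquad
\partial_xx=1\otimes1,\qquad \partial_xy=0\quad(y\in X,\ y\ne x).$$
(It is the upper right entry of the homomorphism
$R\to\left(\begin{smallmatrix}R&R\otimes R\\0&R\end{smallmatrix}\right)$
sending each $y\in X$ to
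$\left(\begin{smallmatrix}y&\partial_xy\\0&y\end{smallmatrix}\right)$; these
matrices are invertible if $R=FG$.) We have $\partial_xf=0$ if $x$ does not
occur in $f$.

\begin{lemma}\label{prod}
Let $I$ and $J$ be ideals of $R$. An element $f\in I\cap J$ belongs to $IJ$ if
and only if $\partial_xf$ vanishes in $R/I\otimes R/J$ for every $x\in X$.
\end{lemma}

\begin{proof}
Vanishing in $R/I\otimes R/J$ means lying in $K=I\otimes R+R\otimes J$. The
Leibniz rule gives $\partial_x(IJ)\subseteq K$.

For the converse, choose any $F$-linear projection $\pi$ of $R$ onto $I$, and
define homomorphisms of right $R$-modules
$$m_x:R\otimes R\to I,\qquad m_x(u\otimes v)=\bigl(\pi(ux)-\pi(u)x\bigr)v.$$
Then $m_x(I\otimes R)=0$ and $m_x(R\otimes J)\subseteq IJ$, so
$m_x(K)\subseteq IJ$. Put $\Delta(g)=\pi(g)-\sum_xm_x(\partial_xg)$ for
$g\in R$. If $y\in X$, then by the Leibniz rule
$$\Delta(gy)=\pi(gy)-\sum_xm_x(\partial_xg)y-m_y(g\otimes1)=\Delta(g)y.$$
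For $R=FG$, replacing $g$ by $gy^{-1}$ gives
$\Delta(gy^{-1})=\Delta(g)y^{-1}$ as well. Hence
$\Delta(g)=\Delta(1)g=\pi(1)g$ for all $g\in R$. As $\pi(f)=f$, we obtain
\begin{equation}\label{fox}
f=\pi(1)f+\sum_xm_x(\partial_xf).
\end{equation}
The first term is in $IJ$ since $f\in J$, and so are the others when all
$\partial_xf$ lie in $K$.
\end{proof}

Formula (\ref{fox}) is an analog of the fundamental formula of Fox \cite{F},
and the elements $\pi(ux)-\pi(u)x$ imitate the Schreier generators of
\cite{L1}.

\section{Annihilators and products of two factors}

\begin{lemma}\label{ann}
If $B$ and $D$ are $T$-ideals, then so are the annihilators
$\{w\in R\mid wB\subseteq D\}$ and $\{w\in R\mid Bw\subseteq D\}$.
\end{lemma}

\begin{proof}
Both sets are ideals, and by symmetry we consider only the first. Let
$wB\subseteq D$, let $b\in B$, and let $\mu$ be a substitution. Choose $n$ so
that $w$ and $b$ involve only $x_1,\dots,x_n$. Then
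$b'=b(x_{n+1},\dots,x_{2n})\in B$, so $wb'\in D$. A substitution with
$x_i\mapsto\mu(x_i)$ and $x_{n+i}\mapsto x_i$ for $1\le i\le n$ takes $wb'$ to
$\mu(w)b$. Thus $\mu(w)b\in D$.
\end{proof}

\begin{lemma}\label{two}
Let $A,B,C,D$ be $T$-ideals with $AB\subseteq CD$. Then for some $T$-ideal
$W$, at least one of the following holds:
$$\text{\rm(i)}\ \ A\subseteq CW,\ \ WB\subseteq D;\qquad\qquad
\text{\rm(ii)}\ \ AW\subseteq C,\ \ B\subseteq WD.$$
\end{lemma}

\begin{proof}
Given $a\in A$ and $b\in B$, take $x\in X$ occurring in neither of them. Since
$axb\in CD$, the derivative $\partial_x(axb)=a\otimes b$ vanishes in
$R/C\otimes R/D$ by Lemma \ref{prod}, whence $a\in C$ or $b\in D$. As $a$ and
$b$ were arbitrary,
\begin{equation}\label{alt}
A\subseteq C\quad\text{or}\quad B\subseteq D.
\end{equation}

Suppose $A\subseteq C$. The set $W=\{w\mid wB\subseteq D\}$ is a $T$-ideal by
Lemma \ref{ann}, and $A\subseteq C\cap W$ because $AB\subseteq D$. For
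$a\in A$ and any $x\in X$, write the image of $\partial_xa$ in $R/C\otimes R$
as $\sum e_i\otimes w_i$ with linearly independent $e_i\in R/C$. For every
$b\in B$ we have $ab\in CD$ and $a(\partial_xb)\in C\otimes R$, and so
$$0=\partial_x(ab)=(\partial_xa)b=\sum e_i\otimes w_ib
\quad\text{in }R/C\otimes R/D.$$
Therefore $w_iB\subseteq D$, that is, $w_i\in W$ for all $i$. Thus every
$\partial_xa$ vanishes in $R/C\otimes R/W$, and $a\in CW$ by Lemma \ref{prod}.
This gives (i).

If $B\subseteq D$, the same argument with left and right interchanged gives
(ii) for $W=\{w\mid Aw\subseteq C\}$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is sufficient, since it gives
$$V'_1\dots V'_l\subseteq I'_1\dots I'_l=I_1\dots I_k\subseteq V_1\dots V_k.$$
We prove necessity by induction on $k+l$. If $k=1$, take $I_1=V'_1\dots V'_l$
and all $I'_j=V'_j$. If $l=1$, take $I'_1=V_1\dots V_k$ and all $I_i=V_i$.
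Otherwise apply Lemma \ref{two} to
$$A=V'_1,\qquad B=V'_2\dots V'_l,\qquad C=V_1,\qquad D=V_2\dots V_k.$$
In either case of the lemma, the second inclusion involves $k+l-1$ factors.
So the inductive hypothesis yields $T$-ideals $I_i\subseteq V_i$ and
$I'_j\supseteq V'_j$ for $i,j\ge2$, together with a $T$-ideal $J$ that
corresponds to the factor $W$.

In case (i) we have $J\supseteq W$ and $I_2\dots I_k=JI'_2\dots I'_l$.
Multiply this equality by $V_1$ on the left, and set
$$I_1=V_1,\qquad I'_1=V_1J\supseteq V_1W\supseteq V'_1.$$
In case (ii) we have $J\subseteq W$ and $JI_2\dots I_k=I'_2\dots I'_l$.
Multiply this equality by $V'_1$ on the left, and set
\[I'_1=V'_1,\qquad I_1=V'_1J\subseteq V'_1W\subseteq V_1.\qedhere\]
\end{proof}

\begin{rk}\label{all}
Substitutions served only to show that $W$ is a $T$-ideal. Hence
Lemma \ref{two} and Theorem \ref{main} remain true if ``$T$-ideal'' is
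replaced everywhere by ``ideal''.
\end{rk}

\begin{proof}[Proof of Theorem \ref{rep}]
As in \cite{O}, we use the standard dictionary (see \cite{V}): sending a
variety $\mathcal V$ to its ideal of identities $V$ is an inclusion-reversing
bijection onto the set of $T$-ideals of $FG$, and it sends $\mathcal{UV}$ to
$VU$. (For the last assertion, note that a module $M$ lies in $\mathcal{UV}$
exactly when the values of $U$ annihilate the submodule obtained by applying
the values of $V$ to $M$.) Thus Theorem \ref{rep} is Theorem \ref{main} for
$R=FG$ and the inclusion $V'_l\dots V'_1\subseteq V_k\dots V_1$.
\end{proof}

Both theorems are now proved. We end with a by-product of the method.

\begin{rk}
Olshanskii asks in \cite[Remark 4.1]{O} whether Theorem \ref{main} and his
Lemma 3.4 hold for arbitrary ideals of $R=F\la X\ra$ when $X$ has finite size
$d\ge2$. They do. His lemma amounts to case (ii) of Lemma \ref{two} under the
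assumption $A\not\subseteq C$. So, in view of Remark \ref{all}, only
(\ref{alt}) needs a new proof.

Let $AB\subseteq CD$, and suppose that $a_0\in A\setminus C$ and
$b_0\in B\setminus D$. Let $\bar A\subseteq R/C$ and $\bar B\subseteq R/D$ be
the images of $A$ and $B$, and put $N=\bar A\otimes\bar B$. For $x\in X$,
define linear maps $t_x:N\to N$ and $\theta_x:N\to R/C\otimes R/D$ by
$$t_x(\bar a\otimes\bar b)=\bar ax\otimes\bar b-\bar a\otimes x\bar b,\qquad
\theta_x(\bar a\otimes\bar b)=(\partial_xa)b=-a(\partial_xb),$$
where $a\in A$ and $b\in B$. The two expressions for $\theta_x$ agree since
$ab\in CD$. The first vanishes for $b\in D$ and the second for $a\in C$, so
$\theta_x$ is well defined. By the Leibniz rule, $\theta_xt_x$ is the identity
on $N$, and $\theta_xt_y=0$ for $y\ne x$. Hence $\sum_yt_y(z_y)=0$ forces all
$z_y=0$. By induction on $n$, the $d^n$ vectors
$t_{y_1}\dots t_{y_n}(\bar a_0\otimes\bar b_0)$, $y_i\in X$, are linearly
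independent.

These vectors lie in the span of the $\bar a_0u\otimes v\bar b_0$, where $u,v$
are words with $|u|+|v|\le n$. Let $p$ be the leading word of the non-zero
element $a_0b_0\in C\cap D$ in the degree-lexicographic order; it is non-empty
as $C\ne R$. Reducing modulo $a_0b_0$, we need only those $u,v$ that have no
subword $p$. Cutting words into blocks of length $|p|$ shows that there are
$O(n^2\lambda^n)$ such pairs, where $\lambda=(d^{|p|}-1)^{1/|p|}$ satisfies
$1\le\lambda<d$. This is fewer than $d^n$ for large $n$, a contradiction.
\end{rk}

\end{document}
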